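\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathcal{A}}
\def\B{\mathfrak{B}}
\def\C{\mathbb{C}}
\def\G{\mathfrak{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\U{\mathcal{U}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\dist}{dist}

\title[The obstruction to localizing gauge groups]{The obstruction to localizing gauge groups in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real spectral triple $(\A,\cH,D;J)$ determines a group bundle on a compact space $X$. Van Suijlekom identified its continuous sections with the gauge group, assuming that $X$ is simply connected and that a certain covering subbundle exists. We determine the sections without any assumption: they are the unitary operators $\sum_j a_jJa_jJ^{-1}$ with $\sum_j a_ja_j^*=1$. They form an extension of a group of line bundles on $X$ by the gauge group, the line bundles being those that become free over the algebra. If $X$ is connected and metrizable, every subgroup of $\check H^2(X;\Z)$ occurs in this way.

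For a toric noncommutative manifold $M_\theta$, with a torus of any rank and any $\theta$, we prove that this obstruction group is the kernel of $H^2(X;\Z)\to H^2(M;\Z)$, and we compute it from the isotropy groups. It vanishes whenever the torus has a fixed point. Contrary to an earlier claim, it need not vanish when $X$ is simply connected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In noncommutative geometry the gauge group is built from the unitary elements of an algebra \cite{C96}, whereas a classical gauge group consists of the sections of a bundle of groups. The two notions were compared for arbitrary real spectral triples by van Suijlekom \cite{Sui14}. The real structure singles out a central subalgebra $A_J\cong C(X)$ of the $C^*$-algebra $A$, so that $A$ is the section algebra of an upper semi-continuous $C^*$-bundle $\B$ on $X$. The groups $\U(\B_x)/U(1)$ then form a bundle $\G\B$, and there is an injection
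\begin{equation}
\label{eq:loc}
\G(A,\cH;J)=\U(A)/\U(A_J)\longrightarrow\Gamma(X,\G\B).
\end{equation}
By \cite[Theorem 32]{Sui14} this map is onto if $X$ is simply connected and some subbundle of the unitary bundle is a covering space of $\G\B$. That theorem extends a result of Boeijink and van den Dungen on Lie group bundles \cite{BD14}, who also gave a section that does not lift, over the base $SO(3)$.

In this paper we remove both hypotheses. We show that the cokernel of \eqref{eq:loc} is always the group $\Ob_X(A)\subset\check H^2(X;\Z)$ of line bundles that become free over $A$ (Theorem \ref{thm:main}). We also determine which subgroups occur over a given metrizable base (Theorem \ref{thm:range}). It follows that the optimal condition on such a base is $\check H^2(X;\Z)=0$. If $A_J$ is the center of $A$, a non-zero obstruction cannot be avoided by choosing another group bundle (Theorem \ref{thm:nogo}). On the other hand, the localization theorem becomes true for \emph{every} real spectral triple once the operators $uJuJ^{-1}$ are replaced by the unitaries of the form $\sum_j a_jJa_jJ^{-1}$ with $\sum_ja_ja_j^*=1$ (Theorem \ref{thm:extended}). These still act on the Dirac operator by inner perturbations (Proposition \ref{prop:fields}).

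Our main application is to the toric noncommutative manifolds $M_\theta$ of Connes and Landi \cite{CL01}. Here $X$ is the quotient of $M$ by a closed subgroup of the torus, and we prove that
$$
\Ob_X(C(M_\theta))=\ker\left(H^2(X;\Z)\to H^2(M;\Z)\right)
$$
for all torus actions and all $\theta$ (Theorem \ref{thm:toric}). The right-hand side is given by a closed formula (Proposition \ref{prop:kernel}). For a $2$-torus and irrational $\theta$, it is asserted in \cite[Proposition 45]{Sui14} that \eqref{eq:loc} is onto whenever $X$ is simply connected. This turns out to be false: the cokernel is $\Z^2$ for $M=\bS^3\times\bS^3$. The conclusions drawn there for $\bS^3_\theta$ and $\bS^4_\theta$ are correct, and we obtain proofs of them.

The use of line bundles to measure the failure of innerness is classical. It goes back to Rosenberg and Zelinsky \cite{RZ61} for separable algebras and to Phillips and Raeburn \cite{PR80} for continuous trace $C^*$-algebras. Echterhoff and Williams \cite{EW01} extended the Phillips--Raeburn obstruction to locally unitary actions on a class that includes all separable unital $C^*$-algebras, and showed that it takes all values for stable algebras. Our connecting map is the analogue of that obstruction, and our description of its range is modelled on \cite{RZ61}. What has to be added for Theorem \ref{thm:main} is the existence of local lifts, since the unitary bundle need not be a principal bundle over $\G\B$. We have not found Theorems \ref{thm:range}, \ref{thm:nogo}, \ref{thm:extended} and \ref{thm:toric} in the literature.

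\section{Real spectral triples and their bundles}
\label{sect:prelim}

Let $(\A,\cH,D;J)$ be a real spectral triple, in the sense of \cite[Definition 1]{Sui14}. Thus $\A$ is a unital $*$-algebra of bounded operators on $\cH$, and $D$ is a self-adjoint operator with compact resolvent and with bounded commutators $[D,a]$, $a\in\A$. The anti-unitary $J$ satisfies $J^2=\pm1$ and $JD=\varepsilon'DJ$ with $\varepsilon'=\pm1$. Writing $\hat a=JaJ^{-1}$, one requires
$$
[a,\hat b]=0,\qquad [[D,a],\hat b]=0;\qquad(a,b\in\A).
$$
Let $A$ be the norm closure of $\A$. Then
$$
A_J=\{a\in A:\hat a=a^*\}
$$
is a unital $C^*$-subalgebra of the center $Z(A)$. Its spectrum $X$ is the \emph{base} of the triple, and $\A_J=\A\cap A_J$. The (continuous) \emph{gauge group} is
$$
\G(A,\cH;J)=\{u\hat u:u\in\U(A)\}\cong\U(A)/\U(A_J),
$$
and $\G(\A,\cH;J)$ is defined in the same way with $u\in\U(\A)$.

More generally, by a \emph{$C(X)$-algebra} we mean a unital $C^*$-algebra $A$ with a unital inclusion $C(X)\subset Z(A)$, where $X$ is compact Hausdorff. Our exact sequence holds in this generality, so it applies equally to $A_J$, to the closure of $\A_J$ and to $Z(A)$. The fiber $\B_x$ is the quotient of $A$ by the closed ideal generated by the functions vanishing at $x$, and $a(x)$ denotes the image of $a$. We use the following facts from \cite[Appendix C]{Wil07}. The function $x\mapsto\|a(x)\|$ is upper semi-continuous, with maximum $\|a\|$. The sets
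$$
W(a,\mathcal O,\eta)=\{b\in\B_x: x\in\mathcal O,\ \|b-a(x)\|<\eta\},
$$
with $a\in A$, $\mathcal O\subset X$ open and $\eta>0$, are a base for a topology on $\B=\coprod_x\B_x$. In this topology the algebraic operations are continuous and $A=\Gamma(X,\B)$.

Note that an element $a\in A$ whose values are scalars $\lambda(x)$ lies in $C(X)$. Indeed, $|\lambda(x)-\lambda(y)|=\|(a-\lambda(y))(x)\|$ tends to $0$ as $x\to y$.

\begin{defn}[\cite{Sui14}]
The bundle $\U\B=\coprod_x\U(\B_x)$ carries the topology induced from $\B$. The bundle $\G\B=\U\B/U(1)$ carries the quotient topology, and $q:\U\B\to\G\B$ is the quotient map.
\end{defn}

The map $q$ is open, being the quotient map of a group action. A projection $e\in M_r(C(X))$ that has rank one at every point defines a line bundle, whose Chern class we denote by $c_1(e)\in\check H^2(X;\Z)$. Every class arises in this way, and $c_1(e)$ determines $e$ up to Murray--von Neumann equivalence over $C(X)$.

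\section{Localization}
\label{sect:loc}

Throughout this section $A$ is a $C(X)$-algebra.

\subsection{Local lifts}

If $q$ were a principal $U(1)$-bundle, sections of $\G\B$ would lift locally for trivial reasons. This argument is not available.

\begin{ex}
Let $X=[0,2]$ and $A=C[0,1]\oplus C[1,2]$. Then $\B_1=\C^2$ and all other fibers are $\C$. As $x\to1$ with $x\neq1$, the unique point of $\G\B_x$ converges to every point of the circle $\G\B_1$. However, a section of $\B$ over a punctured neighborhood of $1$ has at most one limit in $\B_1$, namely the pair of its one-sided limits. Hence $q$ has no continuous local section near any point of $\G\B_1$.
\end{ex}

We use instead the successive approximation from the proof of Michael's selection theorem \cite{Mic56}. For $g\in\Gamma(X,\G\B)$ let $\ell_x\subset\B_x$ be the complex line spanned by any representative of $g(x)$, and put
$$
\cL_g=\{b\in A:b(x)\in\ell_x\text{ for all }x\},\qquad d_a(x)=\dist(a(x),\ell_x).
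$$

\begin{lma}
\label{lma:selection}
For every $a\in A$ the function $d_a$ is upper semi-continuous, and $\dist(a,\cL_g)=\max_xd_a(x)$.
\end{lma}
\begin{proof}
We first claim that if $b(y)\in\ell_y$, then $d_b(x)\to0$ as $x\to y$. If $b(y)=0$, this follows from $d_b(x)\leq\|b(x)\|$. Otherwise we rescale $b$ so that $b(y)$ is a unitary representing $g(y)$. Since $q$ is open, $g^{-1}\big(q(W(b,X,\eta)\cap\U\B)\big)$ is a neighborhood of $y$, and $d_b<\eta$ on it. This proves the claim.

For each $y$ choose $b_y\in A$ such that $b_y(y)$ is a point of $\ell_y$ nearest to $a(y)$. The inequality $d_a(x)\leq\|a(x)-b_y(x)\|+d_{b_y}(x)$ shows that $d_a$ is upper semi-continuous at $y$. In particular $d_a$ has a maximum.

Let $\rho>\max d_a$ and $\eta>0$. On a neighborhood of $y$ we have both $\|a(x)-b_y(x)\|<\rho$ and $d_{b_y}(x)<\eta$. These conditions are convex in $b_y(x)$. Patching finitely many $b_y$ with a partition of unity thus gives $a'\in A$ with $\|a-a'\|\leq\rho$ and $\max d_{a'}<\eta$. Repeat this with $(a',\eta,\eta/2)$ in place of $(a,\rho,\eta)$, and so on. We obtain a Cauchy sequence whose limit lies in $\cL_g$, at distance at most $\rho+2\eta$ from $a$. Hence $\dist(a,\cL_g)\leq\max d_a$, and the opposite inequality is clear.
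\end{proof}

\begin{defn}
A \emph{frame} in $A$ is a column $a=(a_1,\ldots,a_r)^t\in A^r$ such that $a^*a=1$ and such that $e_a=aa^*$ is a rank one projection in $M_r(C(X))$.
\end{defn}

Suppose only that $aa^*$ is a rank one projection in $M_r(C(X))$, and write its value at $x$ as $zz^*$ for a unit vector $z\in\C^r$. Since $a=aa^*a$, the element $v=z^*a(x)$ of $\B_x$ satisfies
\begin{equation}
\label{eq:fiber}
a(x)=zv,\qquad vv^*=1,\qquad v^*v=(a^*a)(x).
\end{equation}
Consequently, a column $a$ is a frame if and only if each $a(x)$ is a unit vector of $\C^r$ times a unitary $v\in\B_x$. (For the `if' part, recall that elements with scalar values lie in $C(X)$.) A frame therefore satisfies
\begin{equation}
\label{eq:frame}
a_ja_k^*=a_k^*a_j\in C(X),\qquad\sum_ja_ja_j^*=1,
\end{equation}
and it defines a section $g_a:x\mapsto q(v)$ of $\G\B$. If $a$ and $b$ are frames, then so are $(a_jb_k)_{j,k}$ and $(a_j^*)_j$. They define the sections $g_ag_b$ and $g_a^{-1}$, respectively.

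\begin{prop}
\label{prop:frames}
The continuous sections of $\G\B$ are exactly the sections $g_a$ defined by frames. In particular, they all lift locally to $\U\B$.
\end{prop}
\begin{proof}
On the open set where the function $a_j^*a_j$ is non-zero, $(a_j^*a_j)^{-1/2}a_j$ is a continuous lift of $g_a$. So $g_a$ is continuous.

Conversely, let $g$ be continuous and $y\in X$. Choose $b\in A$ such that $b(y)$ is a unitary representing $g(y)$. Multiplying by a bump function at $y$, we may assume that $d_b<1/2$ everywhere. Lemma \ref{lma:selection} gives $c\in\cL_g$ with $\|c-b\|<1$. Then $c^*c$ lies in $C(X)$ and does not vanish at $y$. By compactness there are $c_1,\ldots,c_r\in\cL_g$ for which $h=\sum_jc_j^*c_j$ is invertible. The elements $a_j=h^{-1/2}c_j$ form a frame with $g_a=g$.
\end{proof}

\subsection{Localization of the gauge group}

\begin{defn}
The \emph{obstruction group} $\Ob_X(A)\subset\check H^2(X;\Z)$ consists of the Chern classes of those line bundles $L$ on $X$ for which
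$$
\Gamma(X,L)\otimes_{C(X)}A\cong A
$$
as right $A$-modules.
\end{defn}

If $L$ is given by the projection $e$, the condition says that $e$ is Murray--von Neumann equivalent to $1$ over $A$. In other words, $e=e_a$ for a frame $a$. Two consequences of the definition will be used below. A unital $C(X)$-linear $*$-homomorphism $A\to A'$ gives $\Ob_X(A)\subset\Ob_X(A')$. And for a continuous surjection $p:Y\to X$ of compact Hausdorff spaces, $\Ob_X(C(Y))$ is the kernel of $p^*$ on $\check H^2(X;\Z)$.

\begin{thm}
\label{thm:main}
For every $C(X)$-algebra $A$, the formula $\delta(g_a)=c_1(e_a)$ defines an exact sequence of groups
$$
1\to\U(C(X))\to\U(A)\to\Gamma(X,\G\B)\xrightarrow{\ \delta\ }\Ob_X(A)\to0.
$$
In particular, the gauge group of any real spectral triple is a normal subgroup of $\Gamma(X,\G\B)$, and
$$
\Gamma(X,\G\B)\big/\G(A,\cH;J)\cong\Ob_X(A).
$$
\end{thm}
\begin{proof}
If $g_a=g_b$, the matrix $ab^*$ has scalar values. It is therefore a partial isometry over $C(X)$ from $e_b$ to $e_a$. With Proposition \ref{prop:frames} this shows that $\delta$ is well defined on all of $\Gamma(X,\G\B)$. The frame $(a_jb_k)$ has projection $e_a\otimes e_b$, so $\delta$ is a homomorphism. Its range is $\Ob_X(A)$ by the remark above, and hence this set is a group.

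A unitary $u$ is a frame of length one with $e_u=1$, so $\delta(g_u)=0$. Conversely, if $c_1(e_a)=0$, then $e_a=zz^*$ for some $z\in C(X)^r$ with $z^*z=1$. By \eqref{eq:fiber}, $u=z^*a$ is a unitary with $g_u=g_a$. Finally, $g_u=1$ if and only if $u$ has scalar values, that is, $u\in\U(C(X))$.
\end{proof}

\begin{corl}
\label{corl:criteria}
Let $g\in\Gamma(X,\G\B)$.
\begin{enumerate}
\item If every $g(x)$ has a representative $v$ with $\|v-1\|<\sqrt2$, then $\delta(g)=0$.
\item If a subbundle of groups $\widetilde{\G\B}\subset\U\B$ is a covering space of $\G\B$, then the groups $\widetilde{\G\B}_x\cap U(1)$ have a common exponent $N$, and $N\delta(g)=0$.
\end{enumerate}
\end{corl}
\begin{proof}
(1) We have $\frac12(v+v^*)\geq c$ for some $c>0$, whence $\|1-cv\|^2\leq1-c^2$. Thus $d_1<1$ everywhere, and $\cL_g$ contains an invertible element $b$ by Lemma \ref{lma:selection}. The unitary $b(b^*b)^{-1/2}$ lifts $g$.

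(2) These groups are discrete in $U(1)$, hence finite. They form a covering space of the compact space $X$, so their orders are bounded. Write $g=g_a$. A local lift $u$ of $g$ to $\widetilde{\G\B}$ gives a local unit section $au^*$ of the line bundle $e_a$, and two such sections differ by $N$-th roots of unity.
\end{proof}

By (1), the gauge group is open in $\Gamma(X,\G\B)$ for the uniform metric. So the two groups always have the same identity component. By (2), in the presence of a covering subbundle of groups it suffices for surjectivity of \eqref{eq:loc} that $\check H^2(X;\Z)$ be torsion-free. This holds if $X$ is simply connected and locally path-connected, because a line bundle of finite order is associated to a finite covering. We thus recover \cite[Theorem 32]{Sui14}, where local path-connectedness enters through the lifting criterion for coverings.

\begin{ex}
The constant $\sqrt2$ is optimal. Let $A=C(\R P^2,M_2(\C))$, and for $x\in\bS^2$ let $v(x)=i\sum_jx_j\sigma_j$, where the $\sigma_j$ are the Pauli matrices. Then $\|v(x)-1\|=\sqrt2$. The frame $a_j=x_jv(x)$ has projection $(x_jx_k)$, which is the non-trivial complex line bundle on $\R P^2$.
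\end{ex}

\subsection{The range of the obstruction}

A section of $\G\B$ can be replaced by $1$ on any open and closed subset of $X$. So $\Ob_X(A)$ is a module over $\check H^0(X;\Z)=C(X,\Z)$. There is no further restriction.

\begin{thm}
\label{thm:range}
Let $X$ be a compact metrizable space and let $S$ be a $C(X,\Z)$-submodule of $\check H^2(X;\Z)$. There is a real spectral triple with $A_J=Z(A)=C(X)$ and $\Ob_X(A)=S$.

Consequently, \eqref{eq:loc} is an isomorphism for all real spectral triples with base $X$ if and only if $\check H^2(X;\Z)=0$.
\end{thm}
\begin{proof}
Let $F$ be the completion of the group algebra of the free group on $u_1,u_2,\ldots$ in the supremum norm over all finite-dimensional unitary representations ({\it cf.}~\cite{Cho80}). Its center is $\C$. Indeed, the irreducible representations are dense in the space $U(N)^\infty$ of all $N$-dimensional ones. A central element is therefore a scalar in every finite-dimensional representation, and taking direct sums shows that the scalar is always the same. The group $\bT^\infty$ acts on $F$ by multiplying the generators by phases.

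The group $S$ is countable, so we can list it as $c_1(e_1),c_1(e_2),\ldots$ with rank one projections $e_i\in M_{r_i}(C(X))$, allowing repetitions. The group $\bT^\infty$ acts freely on the compact space
$$
P=\{(x,z_1,z_2,\ldots):x\in X,\ z_i\in\C^{r_i},\ z_iz_i^*=e_i(x)\},
$$
with quotient $X$. Let $A$ be the algebra of continuous equivariant maps $P\to F$. The column $z_iu_i$ is a frame with projection $e_i$, so $S\subset\Ob_X(A)$. These frames also show that evaluation at any point of $P$ maps $A$ onto $F$. Hence $Z(A)=C(X)$.

The trivial representation of $F$ gives a unital $C(X)$-linear $*$-homomorphism $A\to C(P)$. So $\Ob_X(A)$ lies in the kernel of $\check H^2(X;\Z)\to\check H^2(P;\Z)$. Now $P$ is the inverse limit of a tower of circle bundles, whose Euler classes are the pullbacks of the $c_1(e_i)$. All stages of the tower have the same $\check H^0$. By the Gysin sequence and the continuity of \v Cech cohomology, the kernel is the $C(X,\Z)$-module generated by the $c_1(e_i)$. Thus $\Ob_X(A)=S$.

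Composing point evaluations with representations of $F$, we obtain a separating sequence of irreducible representations $\pi_k:A\to M_{N_k}(\C)$. Let $\cH=\bigoplus_kM_{N_k}(\C)$, with the Hilbert--Schmidt inner products and with $\A=A$ acting by left multiplication. On the $k$-th summand let $J$ be the adjoint and let $D$ be multiplication by $k$. This is a real spectral triple. An element $a$ lies in $A_J$ if and only if every $\pi_k(a)$ is a scalar, so $A_J=Z(A)$.
\end{proof}

In these examples $D$ commutes with the algebra. When $X$ is a spin manifold, Corollary \ref{corl:free} below realizes every subgroup with a genuine Dirac operator.

\subsection{Inner automorphisms}

A section $g=g_a$ acts on $A$ by the automorphism $\alpha_g(b)=\sum_ja_jba_j^*$, which on $\B_x$ is conjugation by $g(x)$. Call an automorphism $\alpha$ \emph{locally inner} if $X$ is covered by open sets over each of which $\alpha(b)(x)=u(x)b(x)u(x)^*$ for all $b$, with $u$ a continuous local section of $\U\B$.

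Suppose that $C(X)=Z(A)$, so that $\U(A)/\U(C(X))=\Inn(A)$. Then $g\mapsto\alpha_g$ is an isomorphism from $\Gamma(X,\G\B)$ onto the group of locally inner automorphisms. It is injective because $\alpha_g=\mathrm{id}$ forces the $a_j$ to be central. It is surjective because for two local implementers $u,u'$ and a function $\varphi$ supported in their common domain, $\varphi u^*u'$ is central and so has scalar values. Thus $\Ob_X(A)$ is the group of locally inner automorphisms modulo inner ones, and $\delta$ is, up to sign, the obstruction of \cite{PR80,EW01}.

One might hope that $\Inn(A)$ is the group of sections of some other bundle.

\begin{thm}
\label{thm:nogo}
Let $C(X)=Z(A)$. Then $\Ob_X(A)=0$ if and only if there are a group bundle $\mathfrak E\to X$ and a continuous fiberwise homomorphism $\kappa:\U\B\to\mathfrak E$ such that $u\mapsto\kappa\circ u$ induces an isomorphism $\Inn(A)\cong\Gamma(X,\mathfrak E)$.
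\end{thm}
\begin{proof}
If $\Ob_X(A)=0$, take $\kappa=q$. Conversely, let $\kappa$ be given. It is trivial on the constant scalars, so it descends to a continuous map on $\G\B$. Let $g\in\Gamma(X,\G\B)$. Then $\kappa\circ g=\kappa\circ u$ for some $u\in\U(A)$. After replacing $g$ by $gg_u^{-1}$, which does not change $\delta(g)$, we have $\kappa\circ g=1$.

Let $h=h^*\in A$. The unitaries $\alpha_g(e^{ith})$ and $e^{ith}$ now have the same image in $\Gamma(X,\mathfrak E)$. Hence $\alpha_g(e^{ith})e^{-ith}\in C(X)$ for all real $t$. Differentiating at $t=0$ gives $\alpha_g(h)=h+f$ with $f\in C(X)$. The elements $h(x)$ and $h(x)+f(x)$ are unitarily equivalent, so they have the same spectrum, and $f=0$. Thus $\alpha_g=\mathrm{id}$, so that $g=1$ and $\delta(g)=0$.
\end{proof}

\section{Sections as gauge transformations}
\label{sect:extended}

We return to a real spectral triple, with $C(X)=A_J$, and look for the whole group $\Gamma(X,\G\B)$ among the operators on $\cH$.

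\subsection{The extended gauge group}

In the perturbation semigroup of \cite{CCS13}, the finite sums $\sum_ja_j\otimes a_j^{*\mathrm{op}}$ with $\sum_ja_ja_j^*=1$ form a subsemigroup, which was considered by Dong \cite{Don22}. Such an element acts on the bimodule $\cH$ as $\sum_ja_j\hat a_j$.

\begin{defn}
The \emph{extended gauge group} $\G^+(A,\cH;J)$ is the set of unitary operators on $\cH$ that can be written as a finite sum
$$
U_a=\sum_ja_jJa_jJ^{-1};\qquad\Big(a_j\in A,\quad\sum_ja_ja_j^*=1\Big).
$$
We define $\G^+(\A,\cH;J)$ in the same way, with $a_j\in\A$.
\end{defn}

Neither $A_J$ nor $X$ appears in this definition. That it defines a group is part of the next result.

\begin{thm}
\label{thm:extended}
Let $(\A,\cH,D;J)$ be any real spectral triple. If $\sum_ja_ja_j^*=1$, then $U_a$ is unitary if and only if $a$ is a frame. The map $g_a\mapsto U_a$ is an isomorphism of groups
$$
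\Gamma(X,\G\B)\cong\G^+(A,\cH;J),
$$
under which \eqref{eq:loc} becomes the inclusion of $\G(A,\cH;J)$.
\end{thm}
\begin{proof}
Write $e_{jk}=a_ja_k^*$. Since $A$ commutes with $\hat A=JAJ^{-1}$, we have
\begin{equation}
\label{eq:UU}
U_aU_a^*=\sum_{j,k}e_{jk}\hat e_{jk}.
\end{equation}

Suppose that $U_a$ is unitary, and let $\rho$ be an irreducible representation of the $C^*$-algebra generated by $A$ and $\hat A$. The center of $\mathcal M=\rho(A)''$ commutes with $\rho(A)$ and with $\rho(\hat A)$, so $\mathcal M$ is a factor. By a theorem of Murray and von Neumann \cite[Proposition IV.4.20]{Tak02}, multiplication is injective on the algebraic tensor product of a factor with its commutant. So \eqref{eq:UU} gives
$$
\sum_{j,k}\rho(e_{jk})\otimes\rho(\hat e_{jk})=1\otimes1.
$$
Let $\phi$ and $\psi$ be states of $\mathcal M$ and $\mathcal M'$. The matrices $P_{jk}=\phi(\rho(e_{jk}))$ and $Q_{jk}=\psi(\rho(\hat e_{jk}))$ are positive of trace one, so their Hilbert--Schmidt norms are at most $1$. On the other hand $\sum_{j,k}P_{jk}Q_{jk}=1$. Equality in the Cauchy--Schwarz inequality shows that $P$ is a rank one projection and that $Q_{jk}=\overline{P_{jk}}$. As $\phi$ and $\psi$ vary independently, $P$ and $Q$ do not depend on them. Therefore
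$$
\rho(e_{jk})=P_{jk}1,\qquad\rho(\hat e_{jk})=\overline{P_{jk}}\,1=\rho(e_{jk}^*).
$$
This holds for every $\rho$. Hence $e_{jk}\in A_J$, and $aa^*$ is a projection of trace one in $M_r(C(X))$. It follows that $a_j(a^*a)=a_j$, so that $U_a(a^*a)=U_a$. Thus $a^*a=1$, and $a$ is a frame.

For the converse, let $a$ and $b$ be frames. The frames $(a_jb_k)$ and $(a_j^*)$ give the operators $U_aU_b$ and $U_a^*$. If $g_a=1$, then all $a_j$ lie in $A_J$, and $U_a=\sum_ja_ja_j^*=1$. Together these facts show that $U_a$ is unitary for every frame, that it depends only on $g_a$, and that $g_a\mapsto U_a$ is a homomorphism. By Proposition \ref{prop:frames} it is defined on all of $\Gamma(X,\G\B)$. By \eqref{eq:frame} and the first part of the proof, its range is $\G^+(A,\cH;J)$.

Finally, \eqref{eq:frame} gives $\sum_je_{kj}a_j=a_k$ and $\hat e_{kj}=e_{jk}$, so that $\sum_je_{jk}\hat a_j=\hat a_k$. This is the first of the identities
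\begin{equation}
\label{eq:intertwine}
U_aa_k^*=\hat a_k,\qquad U_a\hat a_k^*=a_k.
\end{equation}
The second follows because $U_a$ commutes with $J$. If $U_a=1$, then $a_k\in A_J$ for all $k$, and so $g_a=1$.
\end{proof}

\subsection{Action on gauge fields}

A gauge field is a self-adjoint element $\omega$ of the space $\Omega^1_D(\A)$ spanned by the operators $a[D,b]$ with $a,b\in\A$. It perturbs $D$ to $D_\omega=D+\omega+\varepsilon'J\omega J^{-1}$.

\begin{prop}
\label{prop:fields}
For a frame $a$ with entries in $\A$ we have $U_aD_\omega U_a^*=D_{\omega'}$, where
$$
\omega'=\sum_j\left(a_j\omega a_j^*+a_j[D,a_j^*]\right).
$$
\end{prop}
\begin{proof}
The operators $\omega$ and $[D,a_j^*]$ commute with $\hat a_j^*$. So \eqref{eq:intertwine} gives $U_a\omega U_a^*=\sum_ja_j\omega a_j^*$ and
\begin{align*}
U_a[D,U_a^*]&=\sum_j\left(U_a\hat a_j^*[D,a_j^*]+U_aa_j^*[D,\hat a_j^*]\right)\\
&=\sum_j\left(a_j[D,a_j^*]+\varepsilon'Ja_j[D,a_j^*]J^{-1}\right).
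\end{align*}
As $U_a$ commutes with $J$, the formula follows.
\end{proof}

Under the usual regularity conditions, passing from $A$ to $\A$ does not change the obstruction.

\begin{prop}
Suppose that $\A_J$ is dense in $A_J$ and that all matrix algebras over $\A$ are stable under holomorphic functional calculus. Then there is an exact sequence
$$
1\to\G(\A,\cH;J)\to\G^+(\A,\cH;J)\xrightarrow{\ \delta\ }\Ob_X(A)\to0.
$$
\end{prop}
\begin{proof}
The matrix algebras over $\A_J$ are stable as well. So a class in $\Ob_X(A)$ is represented by a projection $e\in M_r(\A_J)$, and $e=e_a$ for a frame $a\in A^r$. Choose $b\in e\A^r$ close to $a$ and put $a'=b(b^*b)^{-1/2}\in\A^r$. Then $a'^*a'=1$, and $a'a'^*$ is a subprojection of $e$ that is close to $e$, hence equal to it. This proves surjectivity.

If $a\in\A^r$ is a frame with $c_1(e_a)=0$, the same approximation inside $\A_J$ gives $z\in\A_J^r$ with $zz^*=e_a$. Then $u=z^*a\in\U(\A)$ satisfies $U_a=u\hat u$.
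\end{proof}

\section{Applications}

\subsection{Yang--Mills theory}

Let $A=\Gamma(M,B)$, where $B$ is a locally trivial bundle of $N\times N$ matrix algebras on a compact spin manifold $M$. The Yang--Mills triple has base $X=M$ \cite[Example 10]{Sui14}, and $\Gamma(M,\G\B)$ is the group of continuous gauge transformations of the principal $PU(N)$-bundle underlying $B$. By Theorem \ref{thm:extended} this classical gauge group equals $\G^+(A,\cH;J)$, whatever the topology of $M$.

Applying Corollary \ref{corl:criteria} to the unitaries of determinant one, we recover the known fact that the obstruction is $N$-torsion ({\it cf.}~\cite{RZ61,PR80}). So $\G$ and $\G^+$ agree if the torsion subgroup of $H_1(M;\Z)$ has order prime to $N$. For trivial $B$, Morita equivalence shows that $\Ob_M(A)$ consists of the classes $c_1(L)$ for which $L^{\oplus N}$ is trivial.

\subsection{Toric noncommutative manifolds}

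Let the torus $T=\R^n/\Z^n$ act smoothly and effectively on a closed connected manifold $M$. We write $T$ multiplicatively, identify its characters with elements $k\in\Z^n$, and denote annihilators by $\perp$. The isotropy group of $m$ is $T_m$, and $C(M)_k$ is the space of functions with $f(tm)=k(t)f(m)$. For each closed subgroup $Q\subset T$ the manifold $M$ is a finite $Q$-CW complex \cite{Ill83}. In particular $M/Q$ is a finite CW complex, and we write $H^*$ for its integral cohomology.

Let $\theta$ be any real skew-symmetric $n\times n$ matrix. The noncommutative torus $A_\theta$ is the universal $C^*$-algebra generated by unitaries $U_k$, $k\in\Z^n$, with
$$
U_kU_l=e^{\pi i\,l\cdot\theta k}U_{k+l}.
$$
It carries the action $\sigma_t(U_k)=k(t)U_k$. Following \cite{CL01,CD02} we put
$$
C(M_\theta)=C(M,A_\theta)^T=\{a\in C(M,A_\theta):a(tm)=\sigma_t(a(m))\}.
$$
This is the closed span of the homogeneous elements $fU_k$ with $f\in C(M)_k$. Effectiveness is no restriction, since dividing $T$ by the kernel of the action just restricts $\theta$ to a sublattice.

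If $M$ is Riemannian spin and $T$ acts by isometries, the action lifts to unitaries $W_s$, $s\in\R^n$, on the Hilbert space $\cH$ of spinors. They commute with the Dirac operator $D$ and with charge conjugation $J$, and $W_sfW_s^*=e^{2\pi ik\cdot s}f$ for $f\in C(M)_k$. The real spectral triple $(C^\infty(M_\theta),\cH,D;J)$ of Connes and Landi is given by the faithful representation
\begin{equation}
\label{eq:rep}
fU_k\mapsto fW_{\theta k/2}.
\end{equation}
This is the form of the deformation in which $J$ is left unchanged ({\it cf.}~\cite{LS07}).

\subsubsection{The base space}

The unitary $U_k$ is central precisely when $k$ lies in $R_\theta=\{k:\theta k\in\Z^n\}$. Let $R$ be any subgroup of $R_\theta$, and put
$$
G=R^\perp\subset T,\qquad X=M/G,\qquad p:M\to X.
$$
For $k,l\in R$ we have $U_kU_l=\pm U_{k+l}$. Using a basis of $R$, we choose $V_k=\pm U_k$ so that $k\mapsto V_k$ is a homomorphism on $R$. Sending $V_k$ to the function $k$ then identifies the fixed point algebra $A_\theta^G$ equivariantly with $C(T/G)$. We obtain a central embedding
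$$
\iota:C(X)\to C(M_\theta),\qquad\iota(f)(m)=\big[s\mapsto f(sm)\big]\in C(T/G).
$$
It maps $f\in C(M)_k$, $k\in R$, to $fV_k$.

\begin{prop}
\label{prop:base}
For $R=R_\theta$ the range of $\iota$ is the center of $C(M_\theta)$. In the spin case,
$$
R_J=\{k\in\Z^n:W_{\theta k}=1\}
$$
is a subgroup of $R_\theta$ of index at most two, and for $R=R_J$ the range of $\iota$ is $C(M_\theta)_J$.
\end{prop}
\begin{proof}
Both subalgebras are $T$-invariant, so it suffices to test homogeneous elements $fU_k\neq0$. Points with trivial isotropy are dense, and evaluation at such a point maps $C(M_\theta)$ onto $A_\theta$. So $fU_k$ is central if and only if $k\in R_\theta$.

Since $k\cdot\theta k=0$, we have $J(fW_{\theta k/2})^*J^{-1}=fW_{-\theta k/2}$. Thus $fU_k\in C(M_\theta)_J$ if and only if $fW_{\theta k}=f$. In that case the isometry underlying $W_{\theta k}$ is the identity on an open set, hence on $M$. Then $W_{\theta k}=\pm1$, and the sign must be $+$. Finally, $R_J$ is the kernel of the homomorphism $k\mapsto W_{\theta k}$ from $R_\theta$ to $\{\pm1\}$.
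\end{proof}

The subgroup $R_\theta^\perp$ already appears in \'Ca\'ci\'c's refinement of the splitting homomorphism \cite{Cac15}. We continue with an arbitrary $R\subset R_\theta$, which treats inner automorphisms and the gauge group at the same time.

\subsubsection{Line bundles on the base}

The results of this subsection are of a standard kind in equivariant topology. We prove them in the explicit form that we need.

\begin{lma}
\label{lma:cocycle}
Let $Q\subset T$ be a closed subgroup and let $c:Q\times M\to U(1)$ be continuous, with $c(hh',m)=c(h,h'm)c(h',m)$. Then
$$
c(h,m)=k(h)e^{i(\beta(hm)-\beta(m))}
$$
for some $k\in\Z^n$ and $\beta\in C(M,\R)$.
\end{lma}
\begin{proof}
The connected group $T$ acts trivially on $H^1(M)=[M,U(1)]$. So $h\mapsto[c(h,\cdot)]$ is a locally constant homomorphism from a compact group to a torsion-free group, and it vanishes. Fix $m_0\in M$. We can then write $c(h,m)=c(h,m_0)e^{ib(h,m)}$, with $b$ continuous and $b(h,m_0)=0$. The function $b(hh',m)-b(h,h'm)-b(h',m)$ does not depend on $m$. Integrate over $h$ and put $\beta=-\int_Qb(h,\cdot)\,dh$. We find that $b(h',m)-\beta(h'm)+\beta(m)$ does not depend on $m$. Hence the cocycle $c(h,m)e^{-i(\beta(hm)-\beta(m))}$ is a character of $Q$, and it extends to $T$.
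\end{proof}

Let $\Lambda_0\subset\Z^n=H^1(T)$ be the image of $H^1(M)$ under pullback along an orbit map $t\mapsto tm$, and let
$$
\Lambda_1=\bigcap_{m\in M}\left(R+T_m^\perp\right).
$$
Thus $k\in\Lambda_1$ means that $k$ is trivial on every $G\cap T_m$. In that case $hm\mapsto k(h)$ is a well-defined function on the orbit $Gm$. Extending such functions to $M$, averaging over $G$ and using compactness, we find a continuous map
\begin{equation}
\label{eq:f}
f:M\to\C^r,\qquad f^*f=1,\qquad f(hm)=k(h)f(m);\qquad(h\in G).
\end{equation}
It is a frame in the $C(X)$-algebra $C(M)$. If $f'$ is another such map, then $f'f^*$ is $G$-invariant. So $\lambda(k)=c_1(ff^*)\in H^2(X)$ depends only on $k$. Taking products of frames shows that $\lambda$ is additive.

\begin{prop}
\label{prop:kernel}
The map $\lambda$ induces an isomorphism
$$
\Lambda_1/(R+\Lambda_0)\cong\ker\left(p^*:H^2(X)\to H^2(M)\right).
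$$
\end{prop}
\begin{proof}
The kernel of $p^*$ consists of the classes $c_1(ff^*)$ of frames $f$ in $C(M)$. For such a frame $ff^*$ is $G$-invariant, so $f(hm)=c(h,m)f(m)$ for a cocycle $c$. By Lemma \ref{lma:cocycle}, some $e^{-i\beta}f$ satisfies \eqref{eq:f}, and then necessarily $k\in\Lambda_1$. This proves surjectivity.

Next, $\lambda(k)=0$ if and only if \eqref{eq:f} has a solution with $r=1$. Indeed, if $ff^*=zz^*$ with $z\in C(X)^r$, then $z^*f$ is one. Now let $f:M\to U(1)$ be any continuous map. Lemma \ref{lma:cocycle}, applied to $Q=T$ and $c(t,m)=f(tm)/f(m)$, gives $f=e^{i\beta}f'$ with $f'\in C(M)_l$. Here $l\in\Lambda_0$ is the image of $[f]\in H^1(M)$. The functions $f'$ show that $R+\Lambda_0\subset\ker\lambda$. Conversely, suppose that $f$ satisfies \eqref{eq:f}. For $h\in G$ we then have $e^{i(\beta(hm)-\beta(m))}=k(h)\overline{l(h)}$, so $\beta(hm)-\beta(m)$ is constant in $m$. The constant is zero, because both terms have the same maximum. Hence $k-l\in R$.
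\end{proof}

The last argument also shows that
\begin{equation}
\label{eq:H1}
p^*:H^1(X)\to H^1(M)\quad\text{is injective},
\end{equation}
since a continuous logarithm of a $G$-invariant function is again $G$-invariant.

The torus $T'=T/G$ acts on $X$. This action need not lift to a given line bundle, but we have the following criterion (see \cite{HY76} for the general lifting theory).

\begin{lma}
\label{lma:equivariant}
Let $L$ be a hermitian line bundle on $X$ such that $p^*c_1(L)$ has finite order. Then the action of $T'$ lifts to a unitary action on $L$.
\end{lma}
\begin{proof}
Let $\mu,\mathrm{pr}:T'\times X\to X$ be the action and the projection. The class $\xi=\mu^*c_1(L)-\mathrm{pr}^*c_1(L)$ vanishes on $\{1\}\times X$. It therefore lies in the K\"unneth summand $(H^1(T')\otimes H^1(X))\oplus H^2(T')$. By \eqref{eq:H1} and the injectivity of $H^*(T')\to H^*(T)$, this summand injects into the torsion-free group $(H^1(T)\otimes H^1(M))\oplus H^2(T)$. The image of $\xi$ is a difference of two pullbacks of $p^*c_1(L)$, so it has finite order. Hence $\xi=0$.

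There is thus a continuous family of unitaries $\phi_t:L_x\to L_{tx}$, and we may assume that $\phi_1=\mathrm{id}$. Define $\gamma:T'\times T'\times X\to U(1)$ by $\phi_s\phi_t=\gamma(s,t,x)\phi_{st}$ on $L_x$. As $\gamma=1$ whenever $s=1$ or $t=1$, its class in $H^1(T'\times T'\times X)$ is zero. So $\gamma=e^{ib}$, with $b$ continuous and $b(1,1,x)=0$. Associativity and connectedness give
$$
b(r,s,tx)+b(rs,t,x)=b(r,st,x)+b(s,t,x).
$$
Integrating over $r\in T'$, we see that $\beta(s,x)=\int b(r,s,x)\,dr$ satisfies
$$
\beta(s,tx)+\beta(t,x)=\beta(st,x)+b(s,t,x).
$$
Hence the maps $e^{-i\beta(t,x)}\phi_t$ define an action.
\end{proof}

\subsubsection{The obstruction group}

We need the invariance of K-theory under deformation, which is due to Rieffel \cite{Rie93}. The version for evaluation maps is due to Sangha \cite{San11}, and we include a short proof for our setting.

Let $\mathcal D$ be the universal $C^*$-algebra generated by a central copy of $C[0,1]$, with coordinate $\hbar$, and by unitaries $U_k$ satisfying $U_kU_l=e^{\pi i\hbar\,l\cdot\theta k}U_{k+l}$. The torus acts on $\mathcal D$ as on $A_\theta$, and we put $\mathcal E=C(M,\mathcal D)^T$. Setting $\hbar=1$ gives $\mathrm{ev}_1:\mathcal E\to C(M_\theta)$. Setting $\hbar=0$ and $U_k=1$ gives $\mathrm{ev}_0:\mathcal E\to C(M)$.

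\begin{lma}
\label{lma:K}
The map $\mathrm{ev}_1$ induces an isomorphism in K-theory.
\end{lma}
\begin{proof}
Averaging over $T$ shows that $\mathrm{ev}_1$ is onto. Its kernel is $C(M,\mathcal I)^T$, where $\mathcal I\subset\mathcal D$ is the ideal generated by $C_0[0,1)$. The skeleta of a finite $T$-CW structure on $M$ filter this kernel by ideals. The subquotients are finite direct sums of algebras $C_0(\R^d)\otimes\mathcal I^Q$, with $Q\subset T$ closed. Now $\mathcal I^Q$ is the closed span of the spaces $C_0[0,1)U_k$, with $k$ in the free abelian group $Q^\perp$. A basis of $Q^\perp$ exhibits it as an iterated crossed product by $\Z$ of the contractible algebra $C_0[0,1)$. So $K_*(\mathcal I^Q)=0$ by the Pimsner--Voiculescu sequence \cite{PV80}. The six-term sequence then shows that the kernel of $\mathrm{ev}_1$ has trivial K-theory, and the lemma follows.
\end{proof}

\begin{thm}
\label{thm:toric}
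For every $\theta$ and every subgroup $R\subset R_\theta$, with $X=M/R^\perp$, we have
$$
\Ob_X(C(M_\theta))=\ker\left(p^*:H^2(X)\to H^2(M)\right)\cong\frac{\bigcap_{m\in M}(R+T_m^\perp)}{R+\Lambda_0}.
$$
For $R=R_J$ this group is $\Gamma(X,\G\B)/\G(C(M_\theta),\cH;J)$. For $R=R_\theta$ it is the group of locally inner automorphisms of $C(M_\theta)$ modulo inner ones.
\end{thm}
\begin{proof}
By Section \ref{sect:loc} and Propositions \ref{prop:base} and \ref{prop:kernel}, only the first equality remains to be proved.

A class in $\ker p^*$ has the form $c_1(ff^*)$, with $f$ and $k$ as in \eqref{eq:f}. The function $s\mapsto f_j(sm)\overline{k(s)}$ on $T$ is $G$-invariant, so it is an element of the central subalgebra $C(T/G)$ of $A_\theta$. Put
$$
a_j(m)=\big[s\mapsto f_j(sm)\overline{k(s)}\big]\,U_k.
$$
Then $a_j(tm)=\sigma_t(a_j(m))$, so that $a_j\in C(M_\theta)$. Moreover $a_ia_j^*=a_j^*a_i=\iota(f_i\bar f_j)$. Thus $a$ is a frame with projection $ff^*$, and $\ker p^*\subset\Ob_X(C(M_\theta))$.

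For the other inclusion, let $L$ be a line bundle with $c_1(L)\in\Ob_X(C(M_\theta))$. Any projection $e$ over $C(X)$ that represents $L$ satisfies
\begin{equation}
\label{eq:K0}
[\iota(e)]=[1]\quad\text{in }K_0(C(M_\theta)).
\end{equation}
The isomorphism of Lemma \ref{lma:K} does not come from a $C(X)$-linear map, so we cannot apply it directly. We first show that $L$ is equivariant, and then deform it.

\smallskip
\emph{Step 1: $p^*c_1(L)$ has finite order.} Let $\mathcal N$ be the quotient of $A_\theta$ by the ideal generated by the elements $V_k-1$, $k\in R$. Averaging over $G$ gives a conditional expectation $A_\theta\to C(T/G)$. It is tracial, because $U_k$ and $U_l$ commute when $k+l\in R$. Followed by evaluation at $1\in T/G$, it descends to a tracial state $\tau$ on $\mathcal N$.

The natural map $C(M_\theta)\to C(M)\otimes\mathcal N$ sends $\iota(f)$ to $(f\circ p)\otimes1$. By the K\"unneth theorem \cite{Sch82}, the product map $K^0(M)\otimes K_0(\mathcal N)\to K_0(C(M)\otimes\mathcal N)$ is injective. So \eqref{eq:K0} gives $([p^*L]-1)\otimes[1_{\mathcal N}]=0$. Applying $\tau$, we find that $[p^*L]-1$ vanishes in $K^0(M)\otimes\R$. It thus has finite order, and so has its first Chern class.

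\smallskip
\emph{Step 2: $p^*c_1(L)=0$.} By Step 1 and Lemma \ref{lma:equivariant}, $L$ is a $T'$-equivariant bundle. It is then an equivariant direct summand of $X\times\C^r$, for some unitary representation of $T'$ on $\C^r$ \cite[Proposition 2.4]{Seg68}. We diagonalize this representation, with characters $k_1,\ldots,k_r\in R$. The orthogonal projection $e$ onto $L$ then has entries $e_{ij}\in C(M)_{k_i-k_j}$. Hence the elements
$$
\tilde e_{ij}=e_{ij}\,U_{k_i}U_{k_j}^*\in C(M,\mathcal D)
$$
belong to $\mathcal E$. They form a projection $\tilde e$, because $\tilde e$ is the conjugate of $e$ by a diagonal unitary over $C(M,\mathcal D)$. (This is the usual deformation of an equivariant bundle \cite{CD02,Cac15}.)

We have $\iota(e)_{ij}=e_{ij}V_{k_i}V_{k_j}^*$, so $\mathrm{ev}_1(\tilde e)$ is conjugate to $\iota(e)$ by a diagonal matrix of signs. By \eqref{eq:K0} and Lemma \ref{lma:K}, $[\tilde e]=[1]$ in $K_0(\mathcal E)$. Applying $\mathrm{ev}_0$ gives $[p^*L]=1$ in $K^0(M)$, and hence $p^*c_1(L)=0$.
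\end{proof}

\begin{corl}
\label{corl:fixed}
Suppose that $T$ has a fixed point on the spin manifold $M$, as it does when the Euler characteristic of $M$ is non-zero. Then for every $\theta$
$$
\G(C(M_\theta),\cH;J)\cong\Gamma(M/R_J^\perp,\G\B).
$$
Likewise, $\Inn(C(M_\theta))$ is the group of continuous sections of the corresponding bundle on $M/R_\theta^\perp$.
\end{corl}
\begin{proof}
At a fixed point $T_m^\perp=0$, so $\Lambda_1=R$.
\end{proof}

There is no condition here on the fundamental group of the base. At the other extreme we have the free actions.

\begin{corl}
\label{corl:free}
Let $X$ be a closed connected spin manifold and let $S$ be any subgroup of $H^2(X;\Z)$. There is a toric noncommutative spin manifold with $C(M_\theta)_J=Z(C(M_\theta))=C(X)$ and with obstruction group $S$.
\end{corl}
\begin{proof}
Choose $n\geq2$ classes that generate $S$, and let $M\to X$ be the principal $\bT^n$-bundle with these Chern classes. Its vertical tangent bundle is trivial, so $M$ is spin. Choose an invariant metric, and choose $\theta$ so that $1$ and the $\theta_{ij}$, $i<j$, are rationally independent. Then $R_J=R_\theta=0$ and the base is $X$. Moreover $\Lambda_1=\Z^n$, and $\lambda$ maps the standard basis to the Chern classes.
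\end{proof}

\subsubsection{A product of two 3-spheres}

Let $\bT^2$ act on $M=\bS^3\times\bS^3\subset\C^2\times\C^2$ by the two Hopf actions, and let $\theta_{12}$ be irrational. Both $M$ and the base $X=\bS^2\times\bS^2$ are simply connected. Nevertheless Theorem \ref{thm:toric} gives
$$
1\to\G(C(M_\theta),\cH;J)\to\Gamma(\bS^2\times\bS^2,\G\B)\to\Z^2\to0.
$$
This can be seen directly. In the coordinates $(z,w)\in\C^2\times\C^2$, the columns $zU_{(1,0)}$ and $wU_{(0,1)}$ are frames, and their projections $zz^*$ and $ww^*$ are the two Bott projections.

Thus the natural maps of \cite[Proposition 45 and Corollary 46]{Sui14} are not surjective in this example. By Theorem \ref{thm:nogo}, no change of group bundle repairs this. The argument given there normalizes a unitary by the phase of its trace. That phase is undefined for unitaries of trace zero, such as $U_{(1,0)}$.

\subsubsection{The toric noncommutative spheres}

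The standard action of $\bT^n$ on $\bS^{2n}\subset\C^n\times\R$ fixes the poles. So Corollary \ref{corl:fixed} applies to $\bS^{2n}_\theta$ for all $n$ and $\theta$, and in particular to $\bS^4_\theta$.

For the standard action of $\bT^2$ on $\bS^3\subset\C^2$ we have $\Lambda_0=0$, and the groups $T_m^\perp$ are $\Z^2$, $\Z\oplus0$ and $0\oplus\Z$. If $\theta_{12}$ is irrational, then $R=0$ and $\Lambda_1=0$. The gauge group of $\bS^3_\theta$ is then the full group of sections, as stated in \cite{Sui14}.

Finally, let $\theta_{12}=d/N$ in lowest terms. For $R=R_\theta=N\Z^2$ we get $\Lambda_1=R$, so every locally inner automorphism of $C(\bS^3_\theta)$ is inner. The gauge group is more delicate. At a point that it fixes, each coordinate circle rotates a single tangent plane once, so that $W_{(1,0)}=W_{(0,1)}=-1$. Hence $W_{\theta k}=(-1)^{d(i+j)}$ for $k=N(i,j)$. If $d$ is even, then $R_J=R_\theta$ and the obstruction vanishes. If $d$ is odd, then
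$$
R_J=\{N(i,j):i+j\text{ even}\},\qquad\Lambda_1=N\Z^2,
$$
and the gauge group has index two in $\Gamma(X,\G\B)$. In particular, for the representation \eqref{eq:rep} and rational $\theta$, the algebra $C(M_\theta)_J$ can be strictly smaller than the center (compare \cite[Proposition 42]{Sui14}).

\section{Outlook}

By Proposition \ref{prop:fields}, the group $\G^+(\A,\cH;J)$ permutes the operators $D_\omega$ by unitary equivalences, so it preserves the spectral action. The obstruction group therefore acts on the space of inner perturbations of $D$ modulo the usual gauge group. It would be interesting to understand this action in examples such as $(\bS^3\times\bS^3)_\theta$, where the group is infinite.

A second question concerns Theorem \ref{thm:toric}, which says that the $C(X)$-algebras $C(M)$ and $C(M_\theta)$ have the same obstruction group. The proof uses that a stably trivial line bundle on $M$ is trivial. We do not know for which noncommutative algebras with a torus action the same invariance under deformation holds.

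\end{document}
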